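\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title{Short proofs of stability, bifurcation and spikes in a chemotaxis system with singular sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main result of Kurt, Shen and Xue on the Neumann problem for
\[
\begin{cases}
u_t=u_{xx}-\chi(\frac uv v_x)_x+u(a-bu), & 0<x<L,\\
0=v_{xx}-\mu v+\nu u, & 0<x<L.
\end{cases}
\]
The result has four parts: a stability threshold for the constant state, pitchfork bifurcation with an explicit cubic coefficient, global continuation of the branches, and formation of spikes as $\chi\to\infty$. Our proof uses the second equation to remove $u$ from the chemotactic flux. The center manifold computation is then replaced by three trigonometric products, and the compactness argument for spikes by one integral identity. We also remove one of the three global alternatives, show that monotone spiky solutions always tend to zero away from the spike, and correct a factor in the cubic coefficient.
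\end{abstract}

\noindent{\bf Keywords}: Chemotaxis, singular sensitivity, logistic source, pitchfork bifurcation, global bifurcation, spikes.

\medskip
\noindent{\bf Mathematics Subject Classification.} 35B32, 35B35, 35Q92, 92C17.

\section{Introduction}

This paper concerns the positive stationary solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-\chi(\frac uv v_x)_x+u(a-bu), & 0<x<L,\\
0=v_{xx}-\mu v+\nu u, & 0<x<L,\\
u_x=v_x=0, & x=0,L.
\end{cases}
\end{equation}
This is a model of Keller--Segel type \cite{KeSe} for a cell density $u$ attracted by its own signal $v$. The constants $\chi,a,b,\mu,\nu$ are positive, and the only positive constant solution is $e_*=(\frac ab,\frac{\nu a}{\mu b})$.

Bifurcation in logistic chemotaxis models has been approached in two ways. Wang, Yan and Gai \cite{WYG} treated smooth sensitivities on an interval. They applied the Crandall--Rabinowitz theorem \cite{CR1} and the unilateral theorem of Shi and Wang \cite{ShWa} to the two-component stationary system, and they also studied limits of monotone solutions. See \cite{JWZ} for higher dimensions and \cite{SSS} for metric graphs. For \eqref{main}, Kurt, Shen and Xue \cite{KSX} used a center manifold reduction, followed by \cite{ShWa}. Recently Chen, Ruau and Shen \cite{CRS} took the same route for the flux $u^m(1+v)^{-\beta}v_x$, and obtained spike-like solutions for that family as well.

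The main result of \cite{KSX}, as announced in its abstract, is spread over several theorems. We prove all of them, under their original numbers.
\begin{itemize}
\item[(i)] {\it The state $e_*$ is stable below an explicit threshold $\chi^*$ and unstable above it} (Theorem \ref{stab}).
\item[(ii)] {\it Generically, a pitchfork issues from $e_*$ at each critical value $\chi_k^*$, with explicit amplitude, direction and stability} (Theorem \ref{local}).
\item[(iii)] {\it Each half of the pitchfork continues to $\chi=\infty$ or returns to $e_*$ at another critical value} (Theorem \ref{global}).
\item[(iv)] {\it Stationary solutions obey a priori bounds, and their weak limits as $\chi\to\infty$ are constant} (Theorems \ref{bounds} and \ref{flat}).
\item[(v)] {\it As $\chi\to\infty$, a spike forms wherever $u$ stays a fixed amount above $a/b$} (Theorem \ref{spike}).
\end{itemize}

Our method is as follows. Put $U=\frac ba u$ and $V=\frac{\mu b}{\nu a}v$, and write $'$ for $\partial_x$. Then \eqref{main} becomes
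\begin{equation}\label{scaled}
U_t=\Big(U'-\chi\frac UV V'\Big)'+aU(1-U),\qquad U=V-\frac{V''}{\mu},
\end{equation}
with Neumann conditions. The second equation gives
\begin{equation}\label{key}
\frac UV V'=V'-\frac{V'V''}{\mu V},
\qquad\qquad
\int_0^L UV'^2=\int_0^L VV'^2,
\end{equation}
the latter because $3V''V'^2=(V'^3)'$.

The first identity turns \eqref{main} into a scalar equation with a diagonal linear part and only three nonlinear terms of order at most three. So we need neither the infinite system of ODEs and the center manifold of \cite{KSX}, nor the Fredholm theory for elliptic systems used in \cite{WYG}. The scalar equation also fits Rabinowitz's original global theorem, and a reflection takes the place of unilateral bifurcation theory. The second identity gives $\|V'\|_{L^2}\le C\chi^{-1/2}$ after one integration by parts. The spike criterion follows at once, without the weak compactness, Fatou's lemma and nested subsequences used in \cite{KSX}.

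We add three remarks on the relation to earlier work.
\begin{itemize}
\item[(a)] No result of \cite{KSX} is used. Apart from textbook facts, we quote the well-posedness of \eqref{main}, the principle of linearized stability, and Rabinowitz's theorem. Each is stated where it is needed.
\item[(b)] Several ingredients are known, although we include their proofs. Dividing by the amplitude and differentiating along the branch, in Section 3, are the devices of Crandall and Rabinowitz \cite{CR1,CR2}. The upper bounds in Theorem \ref{bounds} follow \cite{WYG,KSX}, and $|v_x|\le\sqrt\mu\,v$ is in \cite{SSX}. The absence of patterns at $\chi=0$ is noted in \cite{WYG,CRS}. Reflection is a classical tool for Neumann problems; see \cite{FMN}. A cancellation related to the second identity in \eqref{key} is applied to the limiting equation in \cite{KSX}.
\item[(c)] Two statements in \cite{KSX} need small repairs. There is a stray factor $1/\nu$ in the cubic coefficient, and a cut-off in the definition of the global branch. See Remarks \ref{beta-rk} and \ref{global-rk}.
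\end{itemize}

Section 2 sets up the scalar equation and treats the constant solution. Section 3 treats local bifurcation. Section 4 contains the global theorem and the estimates, and Section 5 deals with spikes. Function spaces and unmarked integrals are over $(0,L)$, and $\|\cdot\|_p$ is the $L^p$ norm.

\section{Stability and instability of the constant solution}

For $j\ge0$ let
\[
\phi_j=\cos\frac{j\pi x}{L},\qquad \sigma_j=\frac{j^2\pi^2}{L^2},\qquad
\alpha_j=\frac{\mu\sigma_j}{\mu+\sigma_j},\qquad \lambda_j(\chi)=\chi\alpha_j-\sigma_j-a.
\]
Thus $\lambda_0=-a$, and for $j\ge1$
\[
\lambda_j(\chi)=\alpha_j(\chi-\chi_j^*),\qquad
\chi_j^*=\frac{(\sigma_j+a)(\sigma_j+\mu)}{\mu\sigma_j}.
\]
Since $\chi_j^*\to\infty$, the minimum $\chi^*=\min_{j\ge1}\chi_j^*$ exists. It does not depend on $b$ or $\nu$.

Every continuous initial value $u_0\ge0$, $u_0\not\equiv0$, generates a unique global classical solution of \eqref{main}, with $u$ continuous up to $t=0$ \cite[Theorem 1.2]{KuSh}. Unless another norm is named, stability refers to the supremum norm of $u$.

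\begin{theorem}\label{stab}
The solution $e_*$ is locally exponentially stable for $0<\chi<\chi^*$ and unstable for $\chi>\chi^*$.
\end{theorem}

Before the proof we derive the scalar equation. Let $\partial^2$ be the Neumann Laplacian in $L^2$, with domain $H^2_N$, and let $R=\mu(\mu-\partial^2)^{-1}$. Put $h=U-1$ and $y=V-1=Rh$. By \eqref{key}, system \eqref{scaled} reads
\begin{equation}\label{scalar}
h_t=F(\chi,h):=A_\chi h+N(\chi,h),
\end{equation}
where
\[
A_\chi h=h''-ah-\chi y'',\qquad
N(\chi,h)=-ah^2+\frac\chi\mu\Big(\frac{y'y''}{1+y}\Big)'.
\]
The operator $A_\chi$ is self-adjoint on $H_N^2\subset L^2$, and $A_\chi\phi_j=\lambda_j(\chi)\phi_j$. Let $\cO=\{h\in H^1:\min h>-1\}$. The map $N:\R\times\cO\to L^2$ is smooth, because $H^1$ is an algebra, $R$ maps $H^1$ to $H^3$, and $\min Rh\ge\min h$. Moreover $N=O(\|h\|_{H^1}^2)$ near $h=0$.

\begin{lemma}\label{lin}
Let $h_*\in\cO$ be an equilibrium of \eqref{scalar} and let $\cL=D_hF(\chi,h_*)$. If the spectrum of $\cL$ lies in a half-plane $\operatorname{Re}\lambda\le-\delta<0$, then $h_*$ is locally exponentially stable. If $\cL$ has an eigenvalue with positive real part, then $h_*$ is unstable.
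\end{lemma}

\begin{proof}
In the $H^1$ norm, both assertions are the principle of linearized stability \cite[Theorems 5.1.1 and 5.1.3]{Hen}. That principle applies whenever the linear part is self-adjoint and bounded above, with compact resolvent and form domain $H^1$, and the nonlinearity is $C^2$ from an open subset of $H^1$ to $L^2$. We only have to change the norm.

Let $d=h-h_*$ and $w=V'/V$. Near $1+h_*$, the map $U\mapsto w$ is Lipschitz from $C([0,L])$ to $C^1([0,L])$. So, as long as $\|d\|_\infty$ is small, \eqref{scaled} gives
\[
d_t=d''-\chi wd'+g,\qquad |w|\le C,\quad |g|\le C\|d\|_\infty.
\]
The maximum principle and Gronwall's inequality give $\|d(t)\|_\infty\le e^{Ct}\|d(0)\|_\infty$. Testing with $d-td''$ shows that $E=\|d\|_2^2+t\|d'\|_2^2$ satisfies $E_t\le CE$ for $t\le1$. (For continuous data, start at a time $\tau>0$ and let $\tau\to0$.) Hence, for small $\|d(0)\|_\infty$,
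\[
\sup_{0\le t\le1}\|d(t)\|_\infty+\|d(1)\|_{H^1}\le C\|d(0)\|_\infty.
\]
Together with $H^1\subset C([0,L])$, this carries exponential stability from $H^1$ to the supremum norm. Conversely, suppose $h_*$ is stable in the supremum norm. Then an $H^1$-small perturbation stays $H^1$-small, for $t\ge1$ by this estimate and for $t\le1$ by continuous dependence. So instability carries over too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Apply Lemma \ref{lin} to $h_*=0$, where the spectrum is $\{\lambda_j(\chi):j\ge0\}$.
\end{proof}

\section{Local bifurcation and stability of the branches}

Fix $k\ge1$, write $\sigma=\sigma_k$, and assume
\begin{equation}\label{simple}
\lambda_j(\chi_k^*)\ne0\quad\text{for all }j\ne k.
\end{equation}
Define
\begin{align}
q&=\frac1{\lambda_{2k}(\chi_k^*)}\Big(\frac a2-\frac{\sigma(\sigma+a)}{\mu+\sigma}\Big),\nonumber\\
B&=a(q-1)+\sigma(\sigma+a)\Big(\frac q{\mu+4\sigma}+\frac{\mu}{4(\mu+\sigma)^2}\Big),
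\qquad \beta_k=\frac{b^2}{a^2}B.\label{beta}
\end{align}

\begin{theorem}[Pitchfork bifurcation]\label{local}
Assume \eqref{simple} and $\beta_k\ne0$, and let $\chi$ be close to $\chi_k^*$.
\begin{itemize}
\item[(1)] Near $e_*$, system \eqref{main} has exactly two non-constant stationary solutions if $\beta_k(\chi-\chi_k^*)>0$, and none otherwise. They satisfy
\begin{equation}\label{branches}
u^\pm=\frac ab\pm\sqrt{\frac{\alpha_k(\chi-\chi_k^*)}{\beta_k}}\,\cos\frac{k\pi x}{L}+O(|\chi-\chi_k^*|)\quad\text{in }H^2.
\end{equation}
\item[(2)] If $\chi_k^*>\chi^*$, both solutions are unstable.
\item[(3)] If $\chi_k^*=\chi^*$, both are locally exponentially stable when $\beta_k>0$ (the super-critical case), and both are unstable when $\beta_k<0$ (the sub-critical case).
\end{itemize}
\end{theorem}

\begin{remark}\label{beta-rk}
The constant $a_{2k}$ of \cite{KSX} is $\frac ba q$. With this substitution, \eqref{beta} is formula (3.3) of \cite{KSX}, except that the third term there carries an extra factor $1/\nu$. That factor has to be deleted, since $\nu$ does not occur in \eqref{scaled}. For example, if $a=b=\mu=L=1$, then $\beta_1\approx0.4144$ for every $\nu$. The printed expression is approximately $-0.4477+0.8621/\nu$, which has the wrong sign for $\nu\ge2$.
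\end{remark}

\begin{proof}[Proof of Theorem \ref{local}]
Write $\phi=\phi_k$, $\alpha=\alpha_k$, $A=A_{\chi_k^*}$ and $Z=\{\psi\in H_N^2:\int\psi\phi=0\}$.

\smallskip
(1) The map $(s,\chi,\psi)\mapsto s^{-1}F(\chi,s(\phi+\psi))$, with $\psi\in Z$, extends smoothly to $s=0$, where it equals $A_\chi(\phi+\psi)$. It vanishes at $(0,\chi_k^*,0)$. Its derivative there in $(\chi,\psi)$ is $(\xi,\psi)\mapsto\xi\alpha\phi+A\psi$, an isomorphism from $\R\times Z$ to $L^2$ by \eqref{simple}. The implicit function theorem gives a smooth curve of equilibria
\[
p(s)=(\chi(s),h(s)),\qquad \chi(0)=\chi_k^*,\qquad h(s)-s\phi=s^2\psi_1+O(s^3)\ \text{ in }Z.
\]
This curve contains every equilibrium with $h\ne0$ small in $H^1$ and $\chi$ near $\chi_k^*$. Indeed, write $h=s\phi+g$ with $g\in Z$. Inverting $A_\chi$ on $Z$ gives $\|g\|_{H^2}\le C\|h\|_{H^1}^2$, hence $\|g\|_{H^2}\le Cs^2$. So $s\ne0$ and $g/s$ is small, and local uniqueness applies.

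Next we expand along the curve. We have
\begin{equation}\label{N}
N=-ah^2+\frac\chi\mu\big(y'y''-yy'y''\big)'+O(s^4).
\end{equation}
Put $\theta=k\pi x/L$, $r=\frac{\mu}{\mu+\sigma}$ and $\tilde r=\frac{\mu}{\mu+4\sigma}$, and note that $\chi_k^*\sigma r=\sigma+a$. To first order $h=s\cos\theta$ and $y=sr\cos\theta$, so
\[
N=-s^2\Big[\frac a2+\Big(\frac a2-\frac{\sigma(\sigma+a)}{\mu+\sigma}\Big)\cos2\theta\Big]+O(s^3).
\]
The $\phi$-component of $F=0$ is
\begin{equation}\label{reduced}
\alpha(\chi(s)-\chi_k^*)\,s+\frac2L\int N\phi=0,
\end{equation}
and therefore $\chi(s)-\chi_k^*=O(s^2)$. The other components give $\psi_1=-\frac12+q\cos2\theta$. Thus $y=sr\cos\theta+s^2(-\frac12+\tilde rq\cos2\theta)+O(s^3)$, and the coefficients of $s^3$ in the three products in \eqref{N} are
\begin{align*}
h^2:&\quad (q-1)\cos\theta+q\cos3\theta,\\
y'y'':&\quad \sigma^{3/2}r\tilde rq\,(3\sin3\theta-\sin\theta),\\
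yy'y'':&\quad \tfrac14\sigma^{3/2}r^3(\sin3\theta+\sin\theta).
\end{align*}
Inserting them in \eqref{reduced}, we obtain
\begin{equation}\label{parabola}
\alpha(\chi(s)-\chi_k^*)
=\Big[a(q-1)+\frac{\chi_k^*\sigma^2}{\mu}\Big(r\tilde rq+\frac{r^3}4\Big)\Big]s^2+O(s^3)
=Bs^2+O(s^3).
\end{equation}
So the smooth function $\chi(s)$ has a nondegenerate extremum at $0$. If $B(\chi-\chi_k^*)>0$, the equation $\chi(s)=\chi$ has exactly two small roots, $s=\pm\sqrt{\alpha(\chi-\chi_k^*)/B}+O(|\chi-\chi_k^*|)$. Otherwise it has no small nonzero root. Since $u=\frac ab(1+h)$, this proves (1).

\smallskip
(2) The operator $\cL_s=D_hF(p(s))$ differs from $A$ by a map $H^1\to L^2$ of norm $O(s)$. Fix a small $\delta>0$, and remove from the half-plane $\operatorname{Re}\lambda\ge-\delta$ the open $\delta$-discs about the nonnegative eigenvalues of $A$. On the remaining set, $(\lambda-A)^{-1}:L^2\to H^1$ is uniformly bounded. By a Neumann series, $\cL_s$ has no spectrum there for small $s$, and its spectral projection for each disc converges in norm to that of $A$ as $s\to0$. If $\chi_k^*>\chi^*$, then $A$ has a positive eigenvalue. So $\cL_s$ has an eigenvalue with positive real part, and Lemma \ref{lin} applies.

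\smallskip
(3) If $\chi_k^*=\chi^*$, the only disc is the one about $0$. It contains a single eigenvalue $\gamma(s)$ of $\cL_s$, which is simple and hence real. Differentiate $F(p(s))=0$ in $s$ and use \eqref{parabola}:
\[
\cL_s\dot h(s)=-\dot\chi(s)F_\chi(p(s))=-\dot\chi(s)\big(\alpha s\phi+O(s^2)\big)=-2Bs^2\big(\phi+O(s)\big).
\]
Since $\dot h(s)=\phi+O(s)$, applying the spectral projection gives $\gamma(s)=-2Bs^2(1+o(1))$. Lemma \ref{lin} completes the proof.
\end{proof}

\section{Global bifurcation and estimates for non-constant stationary solutions}

Let $X=\{u\in H_N^2:\min u>0\}$. Let $\Sigma$ be the closure in $(0,\infty)\times X$ of the set of pairs $(\chi,u)$ given by non-constant stationary solutions. We identify $u$ with $h=\frac ba u-1$. Under \eqref{simple}, fix a small $\varepsilon>0$ and put $\Gamma_k^\pm=\{p(s):0<\pm s<\varepsilon\}$. Let $\cC_k$ be the component of $\Sigma$ containing $(\chi_k^*,\frac ab)$, and let $\cC_k^\pm$ be the component of $\cC_k\setminus\Gamma_k^\mp$ containing $\Gamma_k^\pm$.

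\begin{theorem}[Global bifurcation]\label{global}
Assume \eqref{simple}. Each of $\cC_k^+$ and $\cC_k^-$ either is non-compact or contains $(\chi_{jk}^*,\frac ab)$ for some $j\ge2$. If it is non-compact, its projection to the $\chi$-axis contains $[\chi_k^*,\infty)$.
\end{theorem}

\begin{remark}\label{global-rk}
Theorem 4.1 of \cite{KSX} also assumes $\beta_k\ne0$. It allows a third alternative, that $u-\frac ab$ is somewhere a nonzero element of a complement of $\operatorname{span}\{\phi_k\}$. Neither is needed. The definition printed there also imposes $\chi<\chi_k^*+1$, which is incompatible with continuation to $\chi=\infty$, and adjoins an open segment of constant solutions, which is never compact. We use the standard definition of \cite{ShWa}, on which the proof in \cite{KSX} relies.
\end{remark}

In the next two theorems, $(U,V)$ is a non-constant positive stationary solution of \eqref{scaled} with $\chi>0$, and $\bar U$ is the mean of $U$. The constant $C$ depends only on $a,\mu,L$.

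\begin{theorem}[A priori bounds]\label{bounds}
\mbox{}
\begin{itemize}
\item[(1)] $\min U<1<\max U$ and $\int U^2=\int U<L$.
\item[(2)] $|V'|\le\sqrt\mu\,V$, \ $e^{-\sqrt\mu L}\bar U\le V\le e^{\sqrt\mu L}\bar U$, \ and $\|V\|_{H^2}\le C$.
\item[(3)] If $\chi\le M$, then $U\ge1/C_M$ and $\|U\|_{C^2}\le C_M$, where $C_M$ depends only on $M,a,\mu,L$.
\item[(4)] If $U$ is nonincreasing (nondecreasing), then $V'<0$ ($V'>0$) on $(0,L)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Large sensitivity]\label{flat}
We have $\|V-\bar U\|_{H^1}\le C\chi^{-1/2}$ and
\begin{equation}\label{weak}
\Big|\int(U-\bar U)\eta\Big|\le C\chi^{-1/2}\|\eta\|_{H^1}\qquad\text{for all }\eta\in H^1.
\end{equation}
In particular, let $(u_n,v_n)$ be non-constant positive stationary solutions of \eqref{main} with $\chi=\chi_n\to\infty$. If $u_n$ converges weakly in $L^2$ or almost everywhere, its limit is a constant in $[0,\frac ab]$. If $v_n$ converges uniformly, its limit is a constant in $[0,\frac{\nu a}{\mu b}]$.
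\end{theorem}

We prove the estimates first, because Theorem \ref{global} uses Theorem \ref{bounds}. With $w=V'/V$ and $J=U'-\chi wU$, the stationary equation for $U$ is
\begin{equation}\label{ode}
U'=\chi wU+J,\qquad J'=a(U-1)U,\qquad J(0)=J(L)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bounds}]
(1) Integrating $J'$ gives $\int U^2=\int U$, so $U-1$ changes sign. Also $L\bar U^2<\int U^2=L\bar U$, so $\bar U<1$. We note that $J(x)=a\int_0^xU^2-a\int_0^xU$ satisfies
\begin{equation}\label{J}
|J|\le aL.
\end{equation}

(2) Since $w'=\mu-w^2-\mu U/V$, we have $w'<0$ wherever $|w|=\sqrt\mu$. As $w(0)=w(L)=0$, there can be no first point where $w=\sqrt\mu$ and no last point where $w=-\sqrt\mu$. Thus $|(\log V)'|<\sqrt\mu$. The mean of $V$ is $\bar U$, which gives the pointwise bounds. Finally, $V''=\mu(V-U)$ is bounded in $L^2$ by (1).

(3) Apply Gronwall's inequality to the first equation in \eqref{ode}, starting from a point where $U=1$. By (2) and \eqref{J}, this gives $U\le C_M$. Hence \eqref{ode} is a linear system for $(U,J)$ with bounded coefficients. At a minimum point of $U$ we have $U'=0$, so $|J|\le M\sqrt\mu\min U$ there. Gronwall's inequality from that point gives $1<\max U\le C_M\min U$. Since $V\ge\min U$, the function $w'$ is bounded, and \eqref{ode} then bounds $U'$ and $U''$.

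(4) The function $z=-V'$ satisfies
\begin{equation}\label{z}
z''-\mu z=\mu U',\qquad z(0)=z(L)=0,
\end{equation}
and the strong maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Multiply $\chi wU=U'-J$ by $VV'$ and integrate by parts:
\[
\chi\int UV'^2=-\int UV'^2+\mu\int UV(U-V)-\int JVV'.
\]
By \eqref{key}, this is
\begin{equation}\label{energy}
(\chi+1)\int VV'^2=\mu\int UV(U-V)-\int JVV'.
\end{equation}
By Theorem \ref{bounds}(1), (2) and \eqref{J}, the right side is at most $C\bar U$, while the left side is at least $\chi e^{-\sqrt\mu L}\bar U\|V'\|_2^2$. Hence $\|V'\|_2\le C\chi^{-1/2}$. The first estimate follows because $V$ has mean $\bar U$. Then \eqref{weak} follows from
\[
\int(U-\bar U)\eta=\int(V-\bar U)\eta+\frac1\mu\int V'\eta'.
\]
The statements on limits follow because $0<\bar U<1$, and because the almost everywhere limit of a bounded sequence in $L^2$ is also its weak limit.
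\end{proof}

For Theorem \ref{global} we use Rabinowitz's theorem \cite[Theorem 1.3 and Corollary 1.12]{Rab} in the following form.

\smallskip
\noindent{\it Let $\cO$ be an open neighborhood of $0$ in a Banach space $E$, and let $T$ be a compact linear operator on $E$ with an algebraically simple eigenvalue $1/\chi_0$. Let $K:\R\times\cO\to E$ be continuous and locally compact, with $K(\chi,h)=o(\|h\|)$ locally uniformly in $\chi$. Take the closure in $\R\times\cO$ of the set of solutions of $h=\chi Th+K(\chi,h)$ with $h\ne0$. Its component through $(\chi_0,0)$ either is non-compact or contains a point $(\chi,0)$ with $\chi\ne\chi_0$.}

\begin{proof}[Proof of Theorem \ref{global}]
The equation $F=0$ has the form above, with $E=H^1$,
\[
T=-(a-\partial^2)^{-1}\partial^2R,\qquad K=(a-\partial^2)^{-1}N.
\]
Both maps are continuous into $H^2$. This gives the required compactness, and shows that the $H^1$ and $H^2$ topologies agree on solutions. Since $T\phi_0=0$ and $T\phi_j=\phi_j/\chi_j^*$ for $j\ge1$, the eigenvalue $1/\chi_k^*$ is simple by \eqref{simple}.

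By the implicit function theorem, non-constant solutions can accumulate at $(\chi,0)$ only if $\chi$ is some $\chi_j^*$. There is no non-constant solution with $\chi=0$: it would have $\max U>1$, and $U''=aU(U-1)>0$ at its maximum. So allowing all real $\chi$ does not change $\cC_k$. By Theorem \ref{bounds}(3), $\Sigma\cap\{\chi\le M\}$ is compact for every $M$. By the local uniqueness in Section 3, the arcs $\Gamma_k^\pm$ are open in $\Sigma$, so the sets $\cC_k^\pm$ are closed. This proves the last assertion.

Now let $k=1$. Rabinowitz's theorem gives the stated alternative for $\cC_1$. The reflection $x\mapsto L-x$ sends $p(s)$ to $p(-s)$, so it exchanges $\cC_1^+$ and $\cC_1^-$. It preserves $\chi$ and fixes constant solutions. It therefore suffices to show that $\cC_1=\cC_1^+\cup\cC_1^-$.

Let $\cD$ be $\cC_1$ with the relatively open arc $\{p(s):|s|<\varepsilon\}$ removed. Every nonempty open and closed subset of $\cD$ contains $p(\varepsilon)$ or $p(-\varepsilon)$, since otherwise it would be open and closed in $\cC_1$. So $\cD$ has at most two components, and each contains one of these points. The component containing $p(\pm\varepsilon)$, joined to $\overline{\Gamma_1^\pm}$, is connected and misses $\Gamma_1^\mp$. Hence it lies in $\cC_1^\pm$, as required.

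For general $k$, apply the case just proved on $[0,L/k]$, where the critical values are $\chi_{jk}^*$, $j\ge1$. Repeated even reflection maps solutions on that interval continuously and injectively to solutions on $[0,L]$. By local uniqueness it maps the two local arcs onto $\Gamma_k^\pm$. So it maps the two global half-branches into $\cC_k^\pm$.
\end{proof}

\section{Spiky solutions}

Throughout this section, $(u_n,v_n)$ are non-constant positive stationary solutions of \eqref{main} with $\chi=\chi_n\to\infty$. For $x^*\in[0,L]$ put $I_\delta=[x^*-\delta,x^*+\delta]\cap[0,L]$. We use the notion of spike from \cite[Definition 5.1]{KSX}.

\begin{definition}
The point $x^*$ is a spiky point of the sequence if there is $\omega>0$ such that
\[
\liminf_{n\to\infty}\Big(\max_{I_\delta}u_n-\min_{I_\delta}u_n\Big)\ge\omega\qquad\text{for all small }\delta>0.
\]
\end{definition}

\begin{theorem}[Spikes]\label{spike}
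\mbox{}
\begin{itemize}
\item[(1)] If there is $m^*>\frac ab$ with $\liminf_n\max_{I_\delta}u_n\ge m^*$ for all small $\delta>0$, then $x^*$ is a spiky point, with $\omega=m^*-\frac ab$. This applies in particular when $\liminf_nu_n(x^*)>\frac ab$.
\item[(2)] If $\liminf_n\max_{[0,L]}u_n>\frac ab$, then some subsequence has a spiky point.
\item[(3)] If every $u_n$ is nonincreasing and $\liminf_nu_n(0)>\frac ab$, then $0$ is a spiky point and $u_n\to0$ locally uniformly on $(0,L]$. The mirror statement holds for nondecreasing $u_n$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 5.1(3)]{KSX} the limit is a constant in $[0,\frac ab]$. It is identified as $0$ under two further hypotheses: that $u_n(0)$ is bounded, and that $u_n$ stays a fixed amount below $\frac ab$ on some interval. Part (3) needs neither.
\end{remark}

\begin{proof}[Proof of Theorem \ref{spike}]
(1) Choose a smooth $\eta\ge0$ supported in $I_\delta$ with $\int\eta=1$. By \eqref{weak},
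\[
\min_{I_\delta}U_n\le\int U_n\eta\le1+C\chi_n^{-1/2}\|\eta\|_{H^1}.
\]
Hence $\limsup_n\min_{I_\delta}u_n\le\frac ab$, which proves (1).

\smallskip
(2) Take a subsequence along which maximum points of $u_n$ converge, and apply (1) at their limit.

\smallskip
(3) The point $0$ is spiky by (1). Monotonicity gives $U_n(x)\le L\bar U_n/x$, so it suffices to show that $\bar U_n\to0$. Suppose that $\bar U_n\ge c>0$ along a subsequence. We take $n$ large and drop the index. Constants may now depend on $c$, but not on $n$.

By Theorem \ref{bounds}(2), $1/C\le V\le C$. Monotonicity and \eqref{weak}, with $\eta$ supported in $[2L/3,L]$, give $c/2\le U\le3$ on $I=[L/3,2L/3]$. Let $z=-V'\ge0$. Integrating $\chi Uz/V=J-U'$ over $I$ and using \eqref{J}, we get
\[
\chi\int_Iz\le C.
\]
By \eqref{z}, $z''\le\mu z$. Compare $z$ with a multiple of $\sinh(\sqrt\mu\,x)$ to the left of its maximum point, and with a multiple of $\sinh(\sqrt\mu\,(L-x))$ to the right. This gives
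\[
z\ge\frac{\sinh(\sqrt\mu L/3)}{\sinh(\sqrt\mu L)}\,\max_{[0,L]}z\qquad\text{on }I.
\]
Therefore $\chi|w|=\chi z/V\le C$ on all of $[0,L]$. Gronwall's inequality for $U'=\chi wU+J$, from a point where $U=1$, now bounds $U$ and $U'$ independently of $n$. A uniformly Lipschitz sequence has no spiky point, so this is a contradiction.
\end{proof}

\end{document}
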